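\documentclass[onecolumn,pre,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\bk}{{\bf k}}
\newcommand{\bv}{{\bf v}}
\newcommand{\cP}{{\cal P}}
\newcommand{\cE}{{\cal E}}
\begin{document}

\title{Kinetic theory of one-dimensional homogeneous systems at the order $1/N^2$ with collective effects:\\ power-law potentials, plasmas, and the HMF model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Lenard-Balescu collision term vanishes for spatially homogeneous systems in one dimension. The next term, of order $1/N^2$, has so far been obtained only by neglecting collective effects. We derive it with collective effects included, for any linearly stable distribution. The three-body coupling is not renormalized, and each of the three colliding particles brings one factor $1/|\epsilon|^2$, where $\epsilon$ is the dielectric function. For smooth periodic potentials, we prove that this term follows from Newton's equations when $N\to+\infty$ and then $t\to+\infty$. The kinetic equation follows under the usual adiabatic hypothesis. It conserves mass, momentum and energy, and it satisfies an $H$-theorem. For power-law potentials $r^{-\gamma}$, the collision term converges at small scales when $\gamma<1/4$ and diverges otherwise. For the 1D Coulombian plasma it converges at all scales, which gives a kinetic equation without cut-off for the thermalization on the timescale $\Lambda^2t_D$. For the attractive HMF model, the initial decay rate of a perturbation diverges at the critical point as $(T-T_c)^{-2}$ or $(T-T_c)^{-1}$.
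\end{abstract}

\maketitle

\section{Introduction}

Systems with long-range interactions approach statistical equilibrium slowly, under the effect of the fluctuations due to their finite number of particles $N$. For homogeneous systems, the evolution at the order $1/N$ is given by the Lenard-Balescu equation \cite{lb}. Chavanis \cite{chavanis} applied this equation to power-law potentials, plasmas, stellar systems and the HMF model, and classified the relaxation times according to the dimension $d$ and the exponent $\gamma$ of the potential. In $d=1$ the Lenard-Balescu term is identically zero. The relaxation time of the whole system was therefore given in \cite{chavanis} as $N^2t_D$, where $t_D$ is the dynamical time, on the condition that the next term of the expansion does not vanish. That term was not calculated. The question goes back to the work of Eldridge and Feix \cite{ef} and Dawson \cite{dawson} on 1D plasmas.

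After a first attempt by Rocha Filho {\it et al.} \cite{rocha}, a closed equation at the order $1/N^2$ was obtained by Fouvry, Bar-Or and Chavanis \cite{fbc} for the HMF model, and by Fouvry, Chavanis and Pichon \cite{fcp} for an arbitrary potential. It was then extended to inhomogeneous systems \cite{fouvry,fr}. A related equation describes integrable gases perturbed by a weak long-range potential \cite{gbbgky}. The equations of \cite{fbc,fcp,fouvry} are formal, and they are the analogues of the Landau equation: they neglect collective effects. The inclusion of these effects is left open in \cite{fcp}, apart from a suggestion in a footnote. The restriction is serious. It excludes the HMF model near its critical point. It also excludes an extended plasma at any temperature, because the bare collision term diverges as the fifth power of the size of the system.

Here we calculate the collision term at the order $1/N^2$ with collective effects treated exactly. The result is Eq. (\ref{kin}). Our method is to correct each observable by a quadratic function of the fluctuations, chosen so that its time derivative becomes exactly cubic. Only the leading order of the three-point correlations is then needed, and the calculation can be done by hand.

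The status of the result is the following. For smooth periodic potentials, the collision term is {\it proved} to arise from the $N$-body dynamics in the limit $N\to+\infty$ followed by $t\to+\infty$. This is a consistency theorem, of the kind established at the order $1/N$ in \cite{dsr,duerinckx}. Its use on times of order $N^2t_D$ rests on Bogoliubov's adiabatic hypothesis, as does the use of the Lenard-Balescu equation on times of order $Nt_D$. We do not prove that hypothesis. Singular potentials are treated by removing a cut-off in the collision term.

Section \ref{sec_not} fixes the notations. The kinetic equation is stated in Sec. \ref{sec_kin} and derived in Sec. \ref{sec_der}. It is applied to power-law potentials in Sec. \ref{sec_pl}, to plasmas in Sec. \ref{sec_plasma}, and to the HMF model in Sec. \ref{sec_hmf}. Three technical proofs are given in the Appendices.

\section{The $N$-body system}
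\label{sec_not}

We consider $N$ particles of mass $m$ on a ring of length $L$, with
\begin{equation}
\ddot x_i=-m\sum_j u'(x_i-x_j),\qquad u(x)=\frac1L\sum_{k\in(2\pi/L)\mathbb Z}u_ke^{ikx},
\end{equation}
where $u_k=u_{-k}$ is real and $u_0=0$. The mass density is $\rho=Nm/L$ and we set $\mu=m/L=\rho/N$. The limit $N\to+\infty$ is taken at fixed $L$, $\rho$ and $u$. Given a velocity distribution $f$ with $\int f\,dv=\rho$, we define
\begin{equation}
\label{eps}
\chi(z)=\int\frac{f'(w)}{w-z}\,dw,\qquad \epsilon_k(z)=1-u_k\chi(z),\qquad \nu_k(v)=\frac{f(v)}{|\epsilon_k(v)|^2},\qquad \ell=\frac{f'}{f}.
\end{equation}
Here ${\rm Im}\,z>0$, and real arguments are reached from above. We call $\cP$ the class of smooth functions, of one or several variables, whose derivatives of every order grow at most polynomially. We assume that:

(i) only a finite number of the $u_k$ are nonzero;

(ii) $f$ is a positive Schwartz function and $\ell\in\cP$;

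(iii) $f$ is linearly stable, i.e. $\epsilon_k(z)\neq0$ for ${\rm Im}\,z\ge0$;

(iv) at $t=0$ the particles are independent, with probability density $f(v)/\rho L$.

\noindent
Nothing is assumed about the size of $\epsilon_k-1$.

The fluctuations are
\begin{equation}
h_k(v,t)=\mu\sum_je^{-ikx_j}\delta(v-v_j)-\delta_{k,0}f(v),\qquad \rho_k=\int h_k\,dv.
\end{equation}
Tested against a function $g(v)$, the exact Klimontovich equation reads
\begin{equation}
\label{klim}
\frac{d}{dt}\int g\,h_k=-ik\int (V_kg)\,h_k-\sum_p ip\,u_p\,\rho_p\int g'\,h_{k-p},\qquad V_kg=vg-u_k\int f'g .
\end{equation}

Square brackets denote divided differences:
\begin{equation}
g[v_1,v_2]=\frac{g(v_1)-g(v_2)}{v_1-v_2},\qquad g[v_1,v_2,v_3]=\frac{g[v_1,v_2]-g[v_2,v_3]}{v_1-v_3},
\end{equation}
and so on. They are symmetric in their arguments and belong to $\cP$ when $g$ does. We write $g[\bv]=g[v_1,v_2,v_3]$. This quantity is an average of $g''/2$ over the interval spanned by the three velocities. A {\it triad} is a vector $\bk=(k_1,k_2,k_3)$ with $k_1+k_2+k_3=0$. An index $a=1,2,3$ stands for $k_a$, so that $u_a=u_{k_a}$, $\nu_a=\nu_{k_a}(v_a)$ and $\epsilon_a=\epsilon_{k_a}(v_a)$.

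\section{The kinetic equation at the order $1/N^2$}
\label{sec_kin}

\subsection{The collision term}

We introduce the coupling
\begin{equation}
\label{A}
A_\bk=k_1u_2u_3+k_2u_3u_1+k_3u_1u_2
\end{equation}
and the symmetric non-negative form
\begin{equation}
\label{E}
\cE_f(\phi,\varphi)=\frac{\pi}{6}\sum_\bk A_\bk^2\int d\bv\,\delta(\bk\cdot\bv)\,\frac{f(v_1)f(v_2)f(v_3)}{|\epsilon_1\epsilon_2\epsilon_3|^2}\,\phi'[\bv]\,\varphi'[\bv].
\end{equation}
The sum runs over the triads with $k_1k_2k_3\neq0$. The integrals converge absolutely.

\medskip
{\bf Theorem.} {\it Assume (i)--(iv) and let $\phi\in\cP$. Define $I_\phi=\mu\sum_j\phi(v_j)+Q_\phi$, where $Q_\phi$ is the quadratic function of the fluctuations given by Eq. (\ref{Q}). Then $\langle|Q_\phi|\rangle=O(1/N)$ at each fixed time, $\lim_{t\to+\infty}\lim_{N\to+\infty}\langle Q_\phi\rangle/\mu$ exists and is finite, and}
\begin{equation}
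\label{thm}
\lim_{t\to+\infty}\ \lim_{N\to+\infty}\ \frac{1}{\mu^2}\frac{d}{dt}\langle I_\phi\rangle=-\cE_f(\phi,\ln f).
\end{equation}

The correction $Q_\phi$ is the part of the observable that is stored in the correlations. For $\phi=v^2/2$ it is the potential energy per unit length.

We now make the adiabatic hypothesis: as long as $f$ remains stable, the correlations keep the values that they reach for the current $f$. Then $\langle Q_\phi\rangle$ stays of order $1/N$, whereas $\langle I_\phi\rangle$ changes by a quantity of order one in a time of order $N^2$. Equation (\ref{thm}) becomes the kinetic equation
\begin{equation}
\label{kin}
\frac{d}{dt}\int\phi f\,dv=-\mu^2\,\cE_f(\phi,\ln f)\qquad\mbox{for all }\phi .
\end{equation}

To put it in a more familiar form, we parameterize the resonance $\bk\cdot\bv=0$ by $v_2-v_1=k_3s$, $v_3-v_2=k_1s$, $v_1-v_3=k_2s$. On the resonance, $g[\bv]=-\sum_ak_ag(v_a)/(k_1k_2k_3s^2)$. Using the symmetry between the three particles, we obtain
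\begin{equation}
\label{strong}
\frac{\partial f}{\partial t}(v_1)=\frac{\pi\mu^2}{2}\frac{\partial}{\partial v_1}\sum_\bk\frac{k_3^2A_\bk^2}{k_1k_2^2}\int\frac{dv_2\,dv_3}{(v_1-v_2)^4}\,\frac{\delta(\bk\cdot\bv)}{|\epsilon_1\epsilon_2\epsilon_3|^2}\left(\bk\cdot\frac{\partial}{\partial\bv}\right)f(v_1)f(v_2)f(v_3).
\end{equation}
The singular integral is defined by excluding $|s|<s_0$ and letting $s_0\to0$ in the sense of distributions.

\subsection{Properties}

If $\phi=1$, $v$ or $v^2$, then $\phi'[\bv]=0$. Mass, momentum and energy are thus conserved. The entropy $S=-\int f\ln f\,dv$ obeys
\begin{equation}
\dot S=\mu^2\cE_f(\ln f,\ln f)\ge0 .
\end{equation}
Suppose that $u\not\equiv0$ and let $k$ be the largest wavenumber with $u_k\neq0$. The triad $(k,k,-2k)$ has $A_\bk=-2ku_k^2\neq0$. Hence $\dot S=0$ requires $\ell[v-w,v,v+w]=0$ for all $v$ and $w$, that is $\ell''=0$. The collision term therefore vanishes only for Maxwellians, however strong the collective effects are.

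Near a Maxwellian we set $f=f_M(1+\varphi)$. The linearized equation is $\frac{d}{dt}\int\phi f_M\varphi=-\mu^2\cE_{f_M}(\phi,\varphi)$. The norm $(\int f_M\varphi^2)^{1/2}$ decreases initially at the rate
\begin{equation}
\label{Gamma}
\Gamma(\varphi)=\mu^2\,\frac{\cE_{f_M}(\varphi,\varphi)}{\int f_M\varphi^2\,dv}.
\end{equation}

\subsection{Comparison with the bare theory}

The conventions of \cite{fcp} correspond to $L=2\pi$ and $u_k=-2\pi U_k$. With these values and $\epsilon_k=1$, Eq. (\ref{strong}) is Eq. (4) of \cite{fcp}, including its prefactor $2\pi^3m^2$. That equation was obtained from the BBGKY hierarchy by computer algebra, so the agreement is an independent check.

At the order $1/N$, collective effects amount to the substitution $u_k\to u_k/\epsilon_k$. This rule fails at the order $1/N^2$. Applied to Eq. (\ref{A}), it would give
\begin{equation}
\frac{A_\bk-u_1u_2u_3\sum_ak_a\chi(v_a)}{\epsilon_1\epsilon_2\epsilon_3}\qquad\mbox{instead of}\qquad\frac{A_\bk}{\epsilon_1\epsilon_2\epsilon_3}.
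\end{equation}
The two expressions agree for the HMF model, where $u_1u_2u_3=0$, but not in general. In particular, $A_\bk=0$ for the contact potential $u_k={\rm const}$. The blocking found for this potential in \cite{fcp} therefore survives collective effects, while the substitution would destroy it.

\section{Derivation of the collision term}
\label{sec_der}

\subsection{Normal modes}
\label{sec_modes}

We use the van Kampen modes \cite{vk} in the form of an integral transform, following Morrison \cite{morrison}. We let the transform act on test functions, where it is free of singularities:
\begin{equation}
\label{T}
T_kg(v)=g(v)+u_k\int f'(w)\,g[v,w]\,dw .
\end{equation}
It maps $\cP$ onto itself and is invertible (Appendix \ref{app_T}). We have $T_k1=1$. From $(vg)[v,w]=v\,g[v,w]+g(w)$ we get $T_kV_k=vT_k$. The linear part of Eq. (\ref{klim}) is therefore solved by
\begin{equation}
U_k(t)=e^{-iktV_k}=T_k^{-1}e^{-ikvt}T_k .
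\end{equation}

For $\psi\in\cP$ we define the symmetric kernel
\begin{equation}
\label{q}
q_k^\psi(v,w)=u_k\,(T_k^{-1}\psi)[v,w].
\end{equation}
Let $\zeta=T_k^{-1}\psi$, so that $\psi(v)=\zeta(v)+u_k\int f'(w')\zeta[v,w']\,dw'$. Taking the difference, and then the divided difference, of this relation at $v$ and $w$, we find
\begin{equation}
\label{qid}
(V_k^{(v)}-V_k^{(w)})\,q_k^\psi=u_k\,(\psi(v)-\psi(w)),\qquad T_k^{(w)}q_k^\psi=u_k\,\psi[v,w].
\end{equation}
The superscript indicates the variable on which the operator acts.

For $k\neq0$ we set $C_k=T_k^\dagger\nu_kT_k$, where $\dagger$ is the transpose. This is the covariance of Rostoker's dressed particles \cite{rostoker}. It satisfies $C_kV_k=V_k^\dagger C_k$, with $V_k^\dagger\eta=v\eta-u_kf'\int\eta$. We show in Appendix \ref{app_T} that
\begin{equation}
\label{C}
C_kg=f\,(g+J_kg),\qquad J_kg(v)=u_k\int\ell[v,w]\,\nu_k(w)\,T_kg(w)\,dw=\int q_k^\ell(v,w)\,C_kg(w)\,dw .
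\end{equation}
For $k=0$ we set $C_0g=f\,(g-\bar g)$ with $\bar g=\rho^{-1}\int fg$. The operators $T_k$ and $C_k$, and the kernel $q_k^\psi$, are real and even in $k$.

Landau damping enters through one estimate. For $k\neq0$, $J_kU_k(t)g$ is the integral over $w$ of $e^{-ikwt}$ times a Schwartz function of $w$. Repeated integrations by parts give
\begin{equation}
\label{damp}
J_kU_k(t)g=O(t^{-\infty}).
\end{equation}
This means that, for every $n$, the function and each of its derivatives are bounded by $t^{-n}$ times a polynomial in $v$. The same holds if $g\in\cP$ depends on further variables. By contrast, $U_k(t)g$ and each of its derivatives grow at most as a fixed power of $t$.

\subsection{Elimination of the two-body term}

We take $\psi=\phi'$ and define
\begin{equation}
\label{Q}
Q_\phi=\frac12\sum_{k\neq0}\iint q_k^\psi(v,w)\,h_k(v)\,h_{-k}(w)\,dv\,dw .
\end{equation}
Equation (\ref{klim}) with $k=0$ gives, after symmetrization,
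\begin{equation}
\frac{d}{dt}\,\mu\sum_j\phi(v_j)=\frac12\sum_kiku_k\iint(\psi(v)-\psi(w))\,h_k(v)\,h_{-k}(w)\,dv\,dw .
\end{equation}
By the first identity (\ref{qid}), the linear part of Eq. (\ref{klim}) gives the opposite contribution to $\dot Q_\phi$. Only the nonlinear part remains. For each realization we thus have the exact relation
\begin{equation}
\label{cubic}
\frac{dI_\phi}{dt}=\frac i6\sum_\bk\int r_\bk^\psi(\bv)\,h_{k_1}(v_1)h_{k_2}(v_2)h_{k_3}(v_3)\,d\bv,\qquad r_\bk^\psi=-\sum_{(abc)}k_cu_c\,\frac{\partial}{\partial v_a}q_b^\psi(v_a,v_b),
\end{equation}
where $(abc)$ runs over the six permutations of $(123)$. The sum over $\bk$ is finite, and it includes the triads with one vanishing component. Note that $r_{-\bk}^\psi=-r_\bk^\psi$.

The construction of quasi-conserved quantities, followed by a golden rule, is borrowed from the theory of nearly integrable systems \cite{weak}. Here the small parameter is the size of the fluctuations, and the interaction may be strong.

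\subsection{The resonant coupling}

Let $\hat r_\bk^\psi=T_1T_2T_3\,r_\bk^\psi$, where $T_a$ acts on $v_a$. We claim that
\begin{equation}
\label{shell}
\hat r_\bk^\psi(\bv)=A_\bk\,\psi[\bv]\qquad\mbox{when}\qquad\bk\cdot\bv=0 .
\end{equation}
In the term $(abc)$ of Eq. (\ref{cubic}), $T_c$ acts on a constant. By Eq. (\ref{qid}), $T_b$ turns $\partial_{v_a}q_b^\psi$ into $u_b\psi[v_a,v_a,v_b]$. Applying $T_a$, we get
\begin{equation}
\label{rhat}
\hat r_\bk^\psi=-\sum_{(abc)}k_cu_bu_c\,\psi[v_a,v_a,v_b]-u_1u_2u_3\int dw\,f'(w)\sum_{(abc)}k_c\left(\psi[v_a,v_a,v_b,w]+\psi[v_a,v_b,w,w]\right).
\end{equation}
For any triad and any smooth function $\xi$, we have
\begin{eqnarray}
k_3\,\xi[v_1,v_1,v_2]+k_2\,\xi[v_1,v_1,v_3]&=&-k_1\,\xi[\bv]-(\bk\cdot\bv)\,\xi[v_1,v_1,v_2,v_3],\label{id1}\\
k_1\,\xi[v_2,v_3]+k_2\,\xi[v_3,v_1]+k_3\,\xi[v_1,v_2]&=&-(\bk\cdot\bv)\,\xi[\bv].\label{id2}
\end{eqnarray}
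The first identity follows from $\xi[v_1,v_1,v_2]=\xi[\bv]+(v_1-v_3)\,\xi[v_1,v_1,v_2,v_3]$ and the same relation with $2\leftrightarrow3$. The second follows from $\xi[v_2,v_3]=\xi[v_1,v_2]+(v_3-v_1)\,\xi[\bv]$ and the same relation with $1\leftrightarrow2$.

Now let $\bk\cdot\bv=0$. By Eq. (\ref{id1}) with $\xi=\psi$, the first sum in Eq. (\ref{rhat}), with its sign, equals $A_\bk\psi[\bv]$. By Eq. (\ref{id1}) with $\xi=\psi[\,\cdot\,,w]$, the first term under the integral sums to $-(k_1+k_2+k_3)\,\psi[v_1,v_2,v_3,w]=0$. By Eq. (\ref{id2}) with $\xi=\psi[\,\cdot\,,w,w]$, the second term also sums to zero. This proves Eq. (\ref{shell}). These two cancellations are the reason why the coupling is not renormalized.

{\it Remark 1:} for $\phi=v^3$ one finds $q_k^\psi=3u_k(v+w)$ and $r_\bk^\psi=3A_\bk$. Equation (\ref{cubic}) reduces to $\dot I_\phi=\frac i2\sum_\bk A_\bk\,\rho_{k_1}\rho_{k_2}\rho_{k_3}$. This exact relation already displays the structure of the result, a bare coupling between three fully screened densities.

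\subsection{The three-point correlations}

Let $X_k(g,t)=\int g\,h_k(t)$. At a fixed time we have $X=X^{(1)}+X^{(2)}+O(N^{-3/2})$, as shown in Appendix \ref{app_N}, with
\begin{equation}
\label{X}
X_k^{(1)}(g,t)=X_k(U_k(t)g,0),\qquad X_k^{(2)}(g,t)=-\int_0^tds\sum_pip\,u_p\,X_p^{(1)}(1,s)\,X_{k-p}^{(1)}\big(\partial_vU_k(t-s)g,s\big).
\end{equation}
The variables $X^{(1)}$ are sums of $N$ independent centered terms. For $k\neq0$ and $0\le s\le t$,
\begin{equation}
\label{cov}
\frac1\mu\big\langle X_{-k}^{(1)}(\tilde g,s)\,X_k^{(1)}(g,t)\big\rangle=\int f\,(U_{-k}(s)\tilde g)\,(U_k(t)g)=\int\tilde g\;C_kU_k(t-s)g+O(t^{-\infty}).
\end{equation}
To obtain the last equality, we used Eq. (\ref{C}) to write $fU_k(t)g=C_kU_k(t)g-fJ_kU_k(t)g$, and then Eq. (\ref{damp}). The error is uniform in $s$. For $k=0$ the last expression holds without error term. The statements of the Theorem about $Q_\phi$ follow from Appendix \ref{app_N} and from Eq. (\ref{cov}) with $s=t$.

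We now calculate, for a triad $\bk\neq{\bf 0}$,
\begin{equation}
M_\bk(t)=\lim_{N\to+\infty}\mu^{-2}\big\langle X_{k_1}(g_1,t)X_{k_2}(g_2,t)X_{k_3}(g_3,t)\big\rangle .
\end{equation}
We use product test functions to lighten the notation. All the formulae and estimates are multilinear, and they apply equally to a kernel of $\cP$ in three variables. We set
\begin{equation}
g_a(\tau)=U_a(\tau)g_a,\qquad \eta_a(\tau)=C_ag_a(\tau),\qquad B(\tau)=\int\frac{\eta_1\eta_2\eta_3}{f^2}\,dv .
\end{equation}

There are three contributions to $M_\bk$. The first is $\langle X^{(1)}X^{(1)}X^{(1)}\rangle/\mu^2=\int f\,g_1(t)g_2(t)g_3(t)$, where $g_a$ is replaced by $g_a-\bar g_a$ if $k_a=0$. By Eqs. (\ref{C}) and (\ref{damp}), it equals $B(t)+O(t^{-\infty})$.

The other two come from Wick's rule applied to $\langle X^{(2)}X^{(1)}X^{(1)}\rangle$. Pairing the two factors of $X^{(2)}$ with each other gives a disconnected term $D_\bk(t)$, made of products $\langle X^{(2)}\rangle\langle X^{(1)}X^{(1)}\rangle/\mu^2$. It is present only if one of the $k_a$ vanishes. By Eq. (\ref{cov}), the remaining pairings give $\int_0^t\Sigma(\tau)\,d\tau+O(t^{-\infty})$, where $\tau=t-s$ and
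\begin{equation}
\label{Sigma}
\Sigma=i\sum_{(abc)}k_cu_c\left(\int\eta_c\right)\int g_a'\,\eta_b .
\end{equation}

According to Eq. (\ref{C}), $g_a=\theta_a-\int q_a^\ell(\cdot,w)\eta_a(w)\,dw$ with $\theta_a=\eta_a/f$. For $k_a=0$ this holds up to a constant, which drops out of Eq. (\ref{Sigma}). Comparing with Eq. (\ref{cubic}), we see that the integral term of $g_a$ contributes $i\int r_\bk^\ell\,\eta_1\eta_2\eta_3\,d\bv$ to $\Sigma$. The term $\theta_a$ contributes
\begin{equation}
i\sum_ck_cu_c\left(\int\eta_c\right)\int f\,(\theta_a\theta_b)'=i\sum_ck_c\int(V_c^\dagger\eta_c)\,\theta_a\theta_b=-\frac{dB}{d\tau},
\end{equation}
where $a$ and $b$ are the two indices different from $c$. In the first equality we integrated by parts and added $i(k_1+k_2+k_3)\int vf\theta_1\theta_2\theta_3=0$. In the second we used $d\eta_c/d\tau=-ik_cV_c^\dagger\eta_c$. The terms $B(t)$ cancel in the sum of the three contributions, and we are left with
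\begin{equation}
\label{M}
M_\bk(t)=B(0)+D_\bk(t)+i\int_0^td\tau\int r_\bk^\ell(\bv)\,\eta_1(v_1,\tau)\,\eta_2(v_2,\tau)\,\eta_3(v_3,\tau)\,d\bv+O(t^{-\infty}).
\end{equation}

\subsection{The long time limit}

We insert Eq. (\ref{M}) in the average of Eq. (\ref{cubic}), with $r_\bk^\psi$ in place of $g_1g_2g_3$. We group the triads $\bk$ and $-\bk$.

Since $C_k$ is even and $r_\bk^\psi$ is odd, the terms $B(0)$ cancel. In $D_\bk$, the factor $\langle X_0^{(2)}\rangle/\mu$ is the same linear form for $\bk$ and $-\bk$, and it grows at most as a power of $t$. The other factor is $C_k+O(t^{-\infty})$ by Eq. (\ref{cov}). The terms $D_\bk$ therefore cancel up to $O(t^{-\infty})$.

In the last term, $\eta_a=T_a^\dagger\nu_ae^{-ik_av\tau}T_ag_a$ when $k_a\neq0$. The triads with $k_1k_2k_3\neq0$ thus contribute to $\lim_{N}\mu^{-2}\,d\langle I_\phi\rangle/dt$ the quantity
\begin{equation}
-\frac16\sum_\bk\int d\bv\;\hat r_\bk^\psi\,\hat r_\bk^\ell\,\nu_1\nu_2\nu_3\,\frac{\sin(t\,\bk\cdot\bv)}{\bk\cdot\bv}.
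\end{equation}
The factor $\hat r_\bk^\psi\hat r_\bk^\ell\nu_1\nu_2\nu_3$ is a Schwartz function, so the last factor can be replaced by $\pi\delta(\bk\cdot\bv)$ when $t\to+\infty$. By Eq. (\ref{shell}), the limit is $-\cE_f(\phi,\ln f)$.

A triad with $k_1=0$ gives the same expression, except that the average of $\hat r_\bk^\psi$ over $v_1$ is subtracted from $\hat r_\bk^\psi$. In that case $A_\bk=0$, so $\hat r_\bk^\ell$ vanishes on the resonance and the limit is zero. The cases $k_2=0$ and $k_3=0$ are identical. This completes the proof of the Theorem.

\section{Power-law potentials}
\label{sec_pl}

In $d=1$, a potential $r^{-\gamma}$ with $\gamma<1$ corresponds to $u_k\propto\pm|k|^{\gamma-1}$. We keep $L$ fixed, assume that all the modes are stable, and set $u_k=0$ for $|k|>k_{max}$. Since $u_k\to0$, the $|\epsilon_k|$ are bounded from above and from below uniformly in $k$.

Up to a sign and a permutation, a triad is of the form $(k,k',-k-k')$ with $0<k\le k'$. If $k+k'\le k_{max}$, then
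\begin{equation}
|A_\bk|\propto\frac{(k+k')^{2-\gamma}-k^{2-\gamma}-k'^{\,2-\gamma}}{\big(kk'(k+k')\big)^{1-\gamma}}\asymp k^\gamma\,k'^{\,\gamma-1},
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants. Indeed, $((1+x)^{2-\gamma}-1-x^{2-\gamma})/x$ extends to a positive continuous function on $[0,1]$.

Integrating the delta function over $v_3$ shows that the velocity integral in Eq. (\ref{E}) is $O(1/k')$. For $\phi=\varphi=\ln f$ and a non-Maxwellian $f$, it is also bounded from below by a multiple of $1/k'$. To see this, restrict $v_1$ and $v_2$ to a compact interval where $\ell''\neq0$, and note that $v_3$ lies between them. The convergence is thus governed by the series
\begin{equation}
\sum_{k'}k'^{\,2\gamma-3}\sum_{k\le k'}k^{2\gamma}.
\end{equation}
It converges for $\gamma\le-1/2$, and it behaves as $\sum k'^{\,4\gamma-2}$ for $\gamma>-1/2$.

The triads with $k'\le k_{max}<k+k'$ have $|A_\bk|=(k+k')|u_ku_{k'}|$. They contribute $O(k_{max}^{2\gamma-1}\sum_{k\le k_{max}}k^{2\gamma-1})$, which tends to zero if $\gamma<1/4$. The triads with $k'>k_{max}$ have $A_\bk=0$.

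{\it Conclusion:} For $\gamma<1/4$, the collision term has a finite limit when $k_{max}\to+\infty$, and Eq. (\ref{kin}) gives a relaxation time of order $N^2t_D$. The entropy production of any non-Maxwellian distribution diverges as $\ln k_{max}$ for $\gamma=1/4$, and as $k_{max}^{4\gamma-1}$ for $\gamma>1/4$. The critical index $\gamma_c=(d-1)/2$ of the two-body theory \cite{chavanis,gjm} is equal to $0$ in $d=1$. For the relaxation of the whole system it is replaced by $1/4$.

{\it Remark 2:} let $\Lambda$ be the number of particles in a Debye or Jeans length $k_s^{-1}$. A cut-off at the Landau wavenumber $\Lambda^{1/\gamma}k_s$, as used in \cite{chavanis}, suggests $t_R\sim(\Lambda^2/\ln\Lambda)\,t_D$ for $\gamma=1/4$ and $t_R\sim\Lambda^{(1-2\gamma)/\gamma}t_D$ for $\gamma>1/4$. These two estimates are heuristic, because strong collisions lie outside our derivation.

\section{1D Coulombian plasmas}
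\label{sec_plasma}

We measure times in units of $t_D=\omega_P^{-1}$ and lengths in units of the Debye length, and we normalize $f$ to unity. Then $u_k=1/k^2$ and $m=1/\Lambda$, where $\Lambda$ is the number of electrons in a Debye length. This is the case $\gamma=-1$, so the small-scale cut-off can be removed. Since $k_1^3+k_2^3+k_3^3=3k_1k_2k_3$ for a triad, the coupling is $A_\bk=3/(k_1k_2k_3)$. When $L\to+\infty$, $\mu^2\sum_\bk$ becomes $(2\pi\Lambda)^{-2}\iint dk_1dk_2$ and Eq. (\ref{kin}) takes the form
\begin{equation}
\label{plasma}
\frac{d}{dt}\int\phi f\,dv=-\frac{3}{8\pi\Lambda^2}\iint dk_1dk_2\int d\bv\,\delta(\bk\cdot\bv)\,\phi'[\bv]\,\ell[\bv]\prod_{a=1}^3e_{k_a}(v_a),\qquad e_k(v)=\frac{k^2f(v)}{|k^2-\chi(v)|^2}.
\end{equation}
The function $e_k$ is the spectrum of the electric field, expressed in terms of the phase velocity.

Without collective effects we would have $e_k=f/k^2$, and the collision term would grow as $L^5$. With collective effects the convergence is still not obvious, because $e_k$ has very sharp peaks at the plasma frequency when $k\to0$. Suppose that $\ell'\le-\kappa$ for some $\kappa>0$, and that $\ell''$ and $\phi'''$ are bounded. This covers the Maxwellian and its small smooth deformations on any bounded range of velocities. We prove in Appendix \ref{app_plasma} that
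\begin{equation}
\label{Y}
Y(\bk)\equiv\int d\bv\,\delta(\bk\cdot\bv)\prod_{a=1}^3e_{k_a}(v_a)\le\frac{\rm const}{(1+k_1^2+k_2^2)^{3/2}}.
\end{equation}
The physical reason is that three plasma oscillations cannot be in resonance. The integral (\ref{plasma}) therefore converges absolutely. Its integrand is continuous away from the lines $k_a=0$, so the bound (\ref{Y}) also justifies the passage from the sum to the integral.

As an example, consider the skewness perturbation $\varphi=v^3-3v$ of the unit Maxwellian. We have $\varphi'[\bv]=3$ and $\int f_M\varphi^2=6$. Equation (\ref{Gamma}) gives
\begin{equation}
\Gamma=\frac{9}{16\pi}\,\frac{\omega_P}{\Lambda^2}\iint Y(\bk)\,dk_1dk_2 ,
\end{equation}
where the integral is a finite positive number that depends on no parameter.

{\it Conclusion:} Under the adiabatic hypothesis, a 1D plasma thermalizes according to Eq. (\ref{plasma}). This equation contains no cut-off, and the Debye length is its only scale. Its right-hand side vanishes only for Maxwellians, and $\Lambda$ appears only in the prefactor. Hence $t_R\sim\Lambda^2t_D$.

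This scaling was conjectured by Eldridge and Feix \cite{ef} and observed by Dawson \cite{dawson}. Equation (\ref{plasma}) supplies the collision term whose existence they inferred, and which is assumed to be nonzero in \cite{chavanis}. At finite $\Lambda$, the longest waves are too weakly damped to follow $f$ adiabatically, as in the Lenard-Balescu theory. By Eq. (\ref{Y}), the triads containing a wavenumber smaller than $k_*$ account only for a part $O(k_*)$ of the integral.

\section{The HMF model}
\label{sec_hmf}

For the HMF model \cite{ar}, $L=2\pi$, $m=1/N$, $\rho=1/2\pi$ and $u=-\sigma\cos x$, with $\sigma=+1$ in the attractive case and $\sigma=-1$ in the repulsive case. Thus $u_{\pm1}=-\sigma\pi$. We write $\epsilon=1+\sigma\pi\chi$ and $\nu=f/|\epsilon|^2$. Only the six triads obtained from $\pm(1,1,-2)$ contribute, each with $A_\bk^2=4\pi^4$. With $\bar v=(v_1+v_2)/2$, the kinetic equation is
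\begin{equation}
\label{hmf}
\frac{d}{dt}\int\phi f\,dv=-\frac{\pi^3}{2N^2}\iint dv_1dv_2\,\frac{f(v_1)f(\bar v)f(v_2)}{|\epsilon(v_1)\epsilon(v_2)|^2}\,\phi'[v_1,\bar v,v_2]\,\ell[v_1,\bar v,v_2].
\end{equation}
The bare theory \cite{fbc} does not distinguish the attractive model from the repulsive one. Equation (\ref{hmf}) does.

We now linearize the attractive model around a Maxwellian of temperature $T>T_c=1/2$. Here $\ell=-v/T$ and $\epsilon(0)=1-T_c/T\equiv\Delta$. Evaluating Eq. (\ref{KK}) at $z=0$, and expanding it for $z\to\infty$ with $\chi\sim\rho/z^2$, we obtain the sum rules
\begin{equation}
\int\nu\,dv=\frac\rho\Delta,\qquad\int v^2\nu\,dv=\rho T .
\end{equation}
Thus $P=\Delta\nu/\rho$ is a probability density with second moment $T\Delta$. It concentrates at $v=0$ when $T\to T_c$. In terms of $P$,
\begin{equation}
\label{EP}
\mu^2\cE_{f_M}(\varphi,\varphi)=\frac{\pi}{8N^2\Delta^2}\iint P(v_1)P(v_2)\,f_M(\bar v)\,\varphi'[v_1,\bar v,v_2]^2\,dv_1dv_2 .
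\end{equation}
Let $\varphi$ have a bounded fourth derivative. Then $\varphi'[v_1,\bar v,v_2]=\varphi'''(0)/2+O(|v_1|+|v_2|)$, and there are two cases.

If $\varphi'''(0)\neq0$, we use $f_M(0)=1/(2\pi^{3/2})$ at $T_c$ and find
\begin{equation}
\label{crit}
\Gamma(\varphi)\sim\frac{\varphi'''(0)^2}{64\sqrt\pi\int f_M\varphi^2\,dv}\;\frac{1}{N^2\Delta^2}\qquad(T\to T_c).
\end{equation}
For the skewness $\varphi=v^3-3Tv$, this gives $\Gamma\sim3\sqrt\pi/(2N^2\Delta^2)$.

If $\varphi'''(0)=0$, the double integral in Eq. (\ref{EP}) is $O(\Delta)$. For a lower bound, note that $|\epsilon|$ is bounded, so $P(v_2)\ge{\rm const}\,\Delta f_M(v_2)$. After division by $\Delta$, the lower limit of the double integral is then at least a positive multiple of $\int f_M(v)f_M(v/2)\,\varphi'[0,v/2,v]^2\,dv$. This integral vanishes only if $\varphi'(v)-\varphi'(0)=2(\varphi'(v/2)-\varphi'(0))$ for all $v$. By iteration, this implies $\varphi'(v)=\varphi'(0)+v\varphi''(0)$. Therefore $\Gamma\asymp1/(N^2\Delta)$, unless $\varphi$ is a combination of the collisional invariants $1$, $v$ and $v^2$.

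{\it Conclusion:} Near the critical point, the time $1/\Gamma$ scales as $(T-T_c)^2N^2$ for a generic perturbation, and as $(T-T_c)N^2$ for an even one. The limit $N\to+\infty$ is taken before $T\to T_c$. These are initial decay rates, and we make no statement about the spectral gap.

A factor $(T-T_c)^2$ was found in \cite{chavanis} for a test particle in a bath, on the timescale $Nt_D$. Equation (\ref{crit}) is its counterpart for the whole system. The bare theory gives rates that remain finite at $T_c$.

\section{Conclusion}

We have obtained the analogue of the Lenard-Balescu equation for three-body collisions in one dimension. It is valid in the whole stable homogeneous phase, whereas the earlier equations \cite{fbc,fcp} require weak collective effects. It yields a convergent kinetic equation for 1D plasmas and the critical behavior of the relaxation rates of the HMF model. Two questions remain open: the justification of the adiabatic hypothesis on times of order $N^2t_D$, and the extension to inhomogeneous systems. The predictions have not yet been compared with $N$-body simulations.

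\appendix

\section{Properties of the transform $T_k$}
\label{app_T}

By assumption (iii), $1/\epsilon_k-1$ is analytic in the upper half-plane, and it vanishes at infinity. On the real axis its imaginary part is $\pi u_kf'/|\epsilon_k|^2=\pi u_k\ell\nu_k$. Hence
\begin{equation}
\label{KK}
\frac{1}{\epsilon_k(z)}=1+u_k\int\frac{\ell(w)\nu_k(w)}{w-z}\,dw .
\end{equation}
We claim that
\begin{equation}
\label{Tinv}
T_k^{-1}g(v)=g(v)-u_k\int\ell(w)\nu_k(w)\,g[v,w]\,dw .
\end{equation}
The operators (\ref{T}) and (\ref{Tinv}) both map $\cP$ into $\cP$. For $g_z=1/(v-z)$ we have $g_z[v,w]=-g_z(v)g_z(w)$. The first operator therefore multiplies $g_z$ by $\epsilon_k(z)$. By Eq. (\ref{KK}), the second multiplies it by $1/\epsilon_k(z)$. The conjugate relations hold for ${\rm Im}\,z<0$. The transpose of the first operator is
\begin{equation}
T_k^\dagger b(v)={\rm Re}\,\epsilon_k(v)\,b(v)+u_kf'(v)\;{\rm p.v.}\!\int\frac{b(w)}{v-w}\,dw ,
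\end{equation}
and the transpose of the second has the same form. Both preserve Schwartz functions. A Schwartz function orthogonal to all the $g_z$ is zero. The two transposes are thus inverse to each other, and so are the two operators.

Let $\hat g=T_kg$. The last three equations give
\begin{eqnarray}
\frac{C_kg(v)}{f(v)}&=&{\rm Re}\left(\frac{1}{\epsilon_k(v)}\right)\hat g(v)+u_k\,\ell(v)\;{\rm p.v.}\!\int\frac{\nu_k(w)\hat g(w)}{v-w}\,dw,\\
g(v)&=&{\rm Re}\left(\frac{1}{\epsilon_k(v)}\right)\hat g(v)+u_k\;{\rm p.v.}\!\int\frac{\ell(w)\nu_k(w)\hat g(w)}{v-w}\,dw .
\end{eqnarray}
Their difference is the first expression of $J_kg$ in Eq. (\ref{C}). The second expression follows from $C_kg=T_k^\dagger\nu_k\hat g$ and the second identity (\ref{qid}) with $\psi=\ell$.

\section{The fluctuations at a fixed time}
\label{app_N}

The estimates below are of the classical type introduced by Braun and Hepp \cite{bh}. We write $Z=O(N^{-n})$ if every moment of $N^nZ$ is bounded, uniformly in $N$ and on bounded time intervals. Let $\|g\|_r=\sup_v(1+v^2)^{-r}(|g|+|g'|)$, and let $\|\cdot\|_r^*$ be the dual norm.

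Let $h_k^0(t)$ and $\rho_k^0(t)$ be the fluctuations built from free trajectories with the same initial data. The norm $\|g\|_r$ controls the Hilbert norm whose square is $\int(1+v^2)^{-2r-1}(|g|^2+|g'|^2)\,dv$. For this Hilbert norm, the evaluation of $g$ at $v$ is a continuous form, with a norm bounded by a polynomial in $v$. In the dual Hilbert space, $h_k^0$ is therefore an average of $N$ independent, identically distributed, centered vectors with finite moments of all orders. The Marcinkiewicz-Zygmund inequality gives $\|h_k^0\|_r^*=O(N^{-1/2})$.

Let $R(t)$ be the largest distance in phase space between a true trajectory and the corresponding free one. The acceleration of any particle is at most $\sum_k|ku_k||\rho_k|$, and $|\rho_k-\rho_k^0|\le\rho|k|R$. By assumption (i),
\begin{equation}
R(t)\le{\rm const}\int_0^t\Big(R(s)+\sum_{u_k\neq0}|\rho_k^0(s)|\Big)ds .
\end{equation}
Gronwall's lemma gives $R=O(N^{-1/2})$. Since the force is bounded, $R$ is also bounded deterministically on bounded time intervals. It follows that $\|h_k-h_k^0\|_r^*\le{\rm const}\,R\,N^{-1}\sum_j(1+v_j(0)^2)^r$. Hence $\|h_k\|_r^*=O(N^{-1/2})$.

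Duhamel's formula for Eq. (\ref{klim}) is
\begin{equation}
X_k(g,t)=X_k^{(1)}(g,t)-\int_0^tds\sum_pip\,u_p\,X_p(1,s)\,X_{k-p}\big(\partial_vU_k(t-s)g,s\big).
\end{equation}
It shows that $X-X^{(1)}=O(N^{-1})$. Substituting this estimate in the integral gives $X-X^{(1)}-X^{(2)}=O(N^{-3/2})$. These bounds hold in dual norms involving a finite number of derivatives of $g$, so they apply to kernels of several variables.

Up to $O(N^{-5/2})$, a third moment thus consists of $\langle X^{(1)}X^{(1)}X^{(1)}\rangle$ and three terms $\langle X^{(2)}X^{(1)}X^{(1)}\rangle$. The latter are fourth moments of sums of independent variables. The fourth cumulants are $O(N^{-3})$, so Wick's rule is exact at the order $N^{-2}$.

\section{Convergence of the collision term for a plasma}
\label{app_plasma}

By Galilean invariance we may place the maximum of $f$ at $v=0$, so that $-\ell(v)/v\ge\kappa$. The imaginary part $\pi f'$ of $\chi$ vanishes only at $v=0$, where $\chi(0)=-\chi_0<0$. Consequently $\chi$ has no real zero, and the curve $\epsilon_k(v)$ never meets the half-line $(-\infty,0]$. All the modes are thus stable. Equation (\ref{KK}) at $z=0$ gives
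\begin{equation}
\label{mass}
\kappa\int e_k\,dv\le\int\frac{-\ell(v)}{v}\,e_k(v)\,dv=1-\frac{1}{\epsilon_k(0)}=\frac{\chi_0}{k^2+\chi_0}.
\end{equation}
Let $K=\max_a|k_a|$, and let $k_0>0$ be a constant to be chosen below.

Suppose first that $K\ge k_0$. By continuity and compactness, $|\epsilon_k(v)|$ is bounded from below uniformly for $|k|\ge k_0$ and $v$ real. Thus $e_K\le{\rm const}/K^2$. We integrate the delta function over the velocity associated with $K$, and we use Eq. (\ref{mass}) for the other two velocities. This gives $Y\le{\rm const}/K^3$.

Suppose now that $K<k_0$. The frequencies $\omega_a=k_av_a$ add up to zero, while a sum of three numbers $\pm1$ has modulus at least $1$. At least one frequency therefore satisfies $\big||\omega_a|-1\big|\ge1/3$, and hence $|\omega_a^2-1|\ge1/3$. We cover the domain of integration by the three corresponding regions and consider one of them.

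Since $v^2\chi(v)\to1$ at infinity, there is a $v_*$ such that $|v^2\chi-1|\le1/6$ for $|v|\ge v_*$. If $|v_a|\ge v_*$, we get
\begin{equation}
|k_a^2-\chi(v_a)|=\frac{|\omega_a^2-v_a^2\chi(v_a)|}{v_a^2}\ge\frac{1}{6v_a^2}.
\end{equation}
If $|v_a|\le v_*$, we get $|k_a^2-\chi(v_a)|\ge k_0^2$, provided that we choose $2k_0^2=\min_{|v|\le v_*}|\chi(v)|$. Since $(1+v^4)f$ is bounded, $e_{k_a}(v_a)\le{\rm const}\,k_a^2$ in both cases. We integrate the delta function over $v_a$ and use Eq. (\ref{mass}) for the other two velocities. The region contributes at most ${\rm const}\,|k_a|$. Therefore $Y\le{\rm const}\,K$, which completes the proof of Eq. (\ref{Y}).

\end{document}
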